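\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbE{{\mathbf E}}
\def\bbP{{\mathbf P}}
\def\ind{{\mathbf 1}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\fD{{\mathfrak D}}
\def\eps{\varepsilon}
\def\qed{\hfill $\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1.}\ }
\newcommand{\pf}{\par\noindent{\it Proof.}\ }

\begin{document}

\title{The error term in the shape theorem for the frog model
with random initial configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the frog model on $\bbZ^d$ started from i.i.d.\ numbers
$\eta(x)$ of particles. Alves, Machado, Popov and Ravishankar showed
that the region visited by time~$n$ is a dilated convex set up to an
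error $o(n)$. We prove that the error is almost surely
$O(n^\gamma(\log n)^{1-\gamma})$, with $\gamma=\max\{1/2,d/\alpha\}$,
if $\log^+\eta$ has a finite moment of order $\alpha>d$, $\alpha\ne2d$.
For $d<\alpha<2d$ the exponent $\gamma$ cannot be improved. We also give
a necessary and sufficient condition for the limit shape to be the whole
$\ell^1$ ball. In continuous time, the same condition separates
superlinear from linear spread.
\\[.3cm] {\bf Keywords:} frog model, shape theorem, rate of convergence,
greedy lattice paths
\end{abstract}

\section{Introduction}
In the frog model each site $x\in\bbZ^d$ initially holds a finite number
$\eta(x)$ of particles, or frogs, these numbers being i.i.d. The frogs
at the origin are awake at time~$0$. Any other frog sleeps until its
site is first visited. Once awake, a frog performs a discrete time simple
random walk (SRW), independently of the others. One may think of an
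infection carried by the moving frogs, and ask how the infected region
grows.

Alves, Machado and Popov~\cite{AMP} proved that with one frog per site
this region has a deterministic asymptotic shape. Alves, Machado, Popov
and Ravishankar~\cite{AMPR} extended the theorem to every law of~$\eta$,
and Ram\'\i rez and Sidoravicius~\cite{RS} treated one frog per site in
continuous time. Later, Kubota~\cite{Kub} obtained large deviation bounds
for the passage times and concentration around their mean. For one frog
per site and $d\ge2$, Can and Nakajima~\cite{CN} showed that the variance
is sublinear, and Can, Kubota and Nakajima~\cite{CKN} found the upper
tail large deviation rate. Fukushima and Kubota~\cite{FK} studied the time
constant at low density. For $d=1$ in continuous time, the front satisfies
a central limit theorem~\cite{CQR}. For $d\ge2$ we know of no
earlier rate of convergence in the shape theorem, even with one frog per
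site. Here we prove such a rate, and show that for heavy-tailed $\eta$ its
exponent is the true one.

We now fix the notation. Let $\nu$ be the law of the initial
configuration. Assume $p_1:=\bbP[\eta(0)\ge1]>0$, and put
$\bbP_1=\bbP[\,\cdot\mid\eta(0)\ge1]$. A site $x$ is {\it occupied\/} if
$\eta(x)\ge1$. Let $(S^x_{n,k})_{n\ge0}$, $x\in\bbZ^d$, $k\ge1$, be
independent SRWs with $S^x_{0,k}=x$, independent of~$\eta$. Set
\[
t(x,y)=\inf\{n: S^x_{n,k}=y\mbox{ for some }k\le\eta(x)\},
\]
\begin{equation}\label{defT}
T(x,y)=\inf\Big\{\sum_{i=0}^{m-1}t(x_i,x_{i+1}):\ m\ge0,\ x_0=x,\ x_m=y\Big\}.
\end{equation}
Thus $T(x,x)=0$ and $T$ satisfies the triangle inequality. The visited
set is $\xi_n=\{x:T(0,x)\le n\}$, and $\bar\xi_n=\xi_n+(-1/2,1/2]^d$.
Write $|x|$ for the $\ell^1$ norm and $\fD=\{x\in\bbR^d:|x|\le1\}$ for the
diamond. The main theorem of~\cite{AMPR} says that there is a norm
$\mu\ge|\cdot|$, invariant under the symmetries of the lattice, such that
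\begin{equation}\label{shape}
T(0,x)/\mu(x)\to1\quad\mbox{as }|x|\to\infty,\qquad\bbP_1\mbox{-a.s.}
\end{equation}
Equivalently, $\bar\xi_n/n$ converges to $\cA=\{\mu\le1\}\subset\fD$.

Our hypotheses concern
\[
L(x)=\log\max\{\eta(x),1\},\qquad L=L(0).
\]
The main result is as follows.

\begin{thm}\label{rate}
Let $d\ge1$ and suppose that $\bbE L^\alpha<\infty$ for some $\alpha>d$,
$\alpha\ne2d$. Put
\[
\gamma=\max\{1/2,\,d/\alpha\},\qquad \Delta(n)=n^\gamma(\log n)^{1-\gamma}.
\]
There is a constant $C=C(d,\nu,\alpha)$ such that, $\bbP_1$-a.s., for all
large~$n$,
\[
\Big(1-C\frac{\Delta(n)}n\Big)\cA\subset\frac{\bar\xi_n}{n}\subset
\Big(1+C\frac{\Delta(n)}n\Big)\cA .
\]
\end{thm}

If $\bbE\eta(0)^a<\infty$ for some $a>0$, for example, then $\bar\xi_n$ is within
$O(\sqrt{n\log n})$ of $n\cA$. This is the order obtained by
Tessera~\cite{Tes} for first-passage percolation. When $\alpha=2d$ the theorem
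applies with any smaller exponent larger than~$d$.

The second theorem of~\cite{AMPR} states that $\cA=\fD$ if
$\bbP[\eta(0)\ge n]\ge(\log n)^{-\delta}$ for some $\delta<d$ and all large~$n$. We
replace this by an exact criterion. For a random variable
$X\ge0$ let
\[
J(X)=\sum_{k\ge0}\big(2^{kd}\,\bbP[X>2^k]\big)^{2/(d+1)} .
\]

\begin{thm}\label{diamond}
For every $d\ge1$, we have $\cA=\fD$ if and only if $J(L)=\infty$.
\end{thm}

For $d=1$ the condition is $\bbE L=\infty$. If
$\bbP[\eta(0)\ge n]\asymp(\log n)^{-d}(\log\log n)^{-\theta}$, the shape is
the diamond exactly when $\theta\le(d+1)/2$.

Whenever the shape is not the diamond, a moment assumption like that of
Theorem~\ref{rate} is needed.

\begin{thm}\label{lower}
Suppose that $J(L)<\infty$ and that $\bbE L^\alpha=\infty$ for some
$\alpha>d$. Then
\[
\limsup_{|x|\to\infty}\frac{|T(0,x)-\mu(x)|}{|x|^{d/\alpha}}=\infty
\qquad\bbP_1\mbox{-a.s.}
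\]
In particular, Theorem~\ref{rate} fails with $n^{d/\alpha}$ in place of
$\Delta(n)$.
\end{thm}

So if $\alpha_*=\sup\{\alpha:\bbE L^\alpha<\infty\}$ lies in $(d,2d]$, the
exponent of the error is identified:
\[
\limsup_{|x|\to\infty}\frac{\log|T(0,x)-\mu(x)|}{\log|x|}=\frac d{\alpha_*}
\qquad\bbP_1\mbox{-a.s.}
\]
We do not claim that the exponent $1/2$ is optimal for lighter tails, or
that the power of the logarithm is optimal.

The proof of Theorem~\ref{rate} follows the plan of Kesten~\cite{Kes} and
Alexander~\cite{Ale}: concentration around the mean, then comparison of the
mean with~$\mu$. The second part combines Alexander's convex hull argument
with the approximate midpoints of Tessera~\cite{Tes}. Passage times between
nearest occupied sites come from~\cite{Kub}, and lattice animal bounds for
the influence of the frogs along a geodesic were used in~\cite{CN}.

For Theorem~\ref{diamond} we compare the model with greedy lattice
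paths~\cite{CGGK,Mar}, as in~\cite{GM,BK}. Ganguly, Ginsburg and
Nam~\cite{GGN} showed by a multiscale construction that in the plane a finite second
moment does not ensure linear growth of such paths.
Baslingker, Spivak and Vir\'ag~\cite{BSV1,BSV2} recently found the necessary
and sufficient tail condition for linear growth. Lemmas~\ref{greedy}
and~\ref{build} below are results of that kind, and we claim no priority for
them. We prove them in the particular forms that the frog model requires.

\section{Proofs}
The letters $c,C$ denote positive constants that depend only on $d,\nu,\alpha$
unless stated otherwise, and may change from line to line. Let
$B(z,s)=\{y\in\bbZ^d:|y-z|\le s\}$. Let $z^*$ be the occupied site nearest
to~$z$, with a translation invariant rule for ties. The variables
$W_z=(\eta(z),(S^z_{\cdot,k})_{k\ge1})$ are independent.

A sequence $(x_i)$ as in~(\ref{defT}) is a {\it route}, and its consecutive
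pairs are {\it legs}. A {\it geodesic\/} is an optimal route with distinct
sites. One exists whenever $T(x,y)<\infty$, since times are integers.

\medskip\noindent
{\it Proof of Theorem~\ref{rate}.}

\step1 We begin with local estimates. This step and the next hold for
every~$\nu$.

\begin{lem}\label{tail}
Let $\eta$ be Bernoulli with parameter $p\in(0,1)$. There are
$K_0,\beta,C>0$, depending on $d$ and $p$, such that
$\bbP_1[T(0,x)\ge t]\le C\exp(-t^\beta)$ whenever $t\ge K_0|x|$.
\end{lem}

\pf For $d\ge2$ this is \cite[Proposition~2.4]{Kub}; see also
\cite[Lemma~2.5]{AMPR}. Let $d=1$, let $s$ be large and $|y|\le s^{1/4}$.
Outside an event of probability $C\exp(-cs^{1/4})$, the initial frog covers
$[0,s^{1/4}]$ or $[-s^{1/4},0]$ by time $s/2$, and each of these intervals
holds at least $ps^{1/4}/2$ other frogs. Each of those frogs hits $y$ within
$s/2$ steps with probability at least $1/2$. Hence
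$\bbP_1[T(0,y)>s]\le C\exp(-cs^{1/4})$.

By a union bound, $Y_j=|j^*-j|+T(j^*,(j+1)^*)$ and $T(j^*,j)$ have
tails at most $C\exp(-cs^{1/4})$. For $x>0$ and $\eta(0)=1$ we have
$T(0,x)\le\sum_{j=0}^{x-1}Y_j+T(x^*,x)$. Take $K_0=1+4\bbE Y_0$ and
$s=t^{1/4}$. Except with probability $Ct\exp(-ct^{1/16})$, all terms are
at most~$s$. The variable $\min\{Y_j,s\}$ depends only on the $W_y$ with
$|y-j|\le2s+2$. Hoeffding's inequality, applied to each residue class of $j$
modulo $\lceil4s\rceil+5$, shows that the sum of these minima exceeds $t/2$
with probability at most $Cs\exp(-ct/s^3)$. \qed

Fix an integer $K\ge\max\{2,2K_0\}$, where $K_0$ corresponds to $p=p_1/2$.
Let $T^w$ be the passage time that uses only the first frog of each
occupied site other than~$w$.

\begin{df}
For $z\in\bbZ^d$ and an integer $s\ge1$, the pair $(z,s)$ is good if
$B(z,s)$ contains at least two occupied sites, and $T^w(u,v)\le Ks$ for all
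$u,v\in B(z,s)$ with $u$ occupied and all $w\ne u$. Otherwise it is bad.
Let $\rho(z)$ be the least $s\ge1$ such that $(z,s')$ is good for all $s'\ge s$.
\end{df}

Goodness depends only on the $W_y$ with $y\in B(z,(K+1)s)$, and only the
sites $w$ in this ball matter. Thin the occupied sites to density $p_1/2$.
In the thinned configuration $w$ is empty with probability at least $1/2$,
so conditioning on this event at most doubles the bound of
Lemma~\ref{tail}. A union bound gives, with a smaller~$\beta$,
\begin{equation}\label{bad}
\bbP[(z,s)\mbox{ is bad}]\le C\exp(-s^\beta).
\end{equation}
By definition $|z^*-z|\le\rho(z)$, and for all $z,v$, occupied $u$ and $w\ne u$,
\begin{equation}\label{detour}
T(u,v)\le T^w(u,v)\le K\max\{\rho(z),|u-z|,|v-z|\}.
\end{equation}

Next let
\[
F(z)=\sup\{n: |S^z_{n,k}-z|\ge n/K\mbox{ for some }k\le\eta(z)\},
\]
with $F(z)=0$ if $z$ is empty. Put $R(z)=\max\{K\rho(z),F(z)\}$. The
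large deviation bound for SRW gives
\begin{equation}\label{Ftail}
\bbP[F(z)>s\mid\eta]\le C\eta(z)e^{-cs},\qquad
\bbP[F(z)>s]\le\bbP[L>cs/2]+Ce^{-cs/2}.
\end{equation}
Every leg of a geodesic satisfies
\begin{equation}\label{leg}
|x_{i+1}-x_i|\le t(x_i,x_{i+1})\le R(x_i).
\end{equation}
Indeed, $t(x_i,x_{i+1})=T(x_i,x_{i+1})$. By~(\ref{detour}) this is at most
$K\rho(x_i)$ or at most $K|x_{i+1}-x_i|$, and in the second case it is at
most $F(x_i)$.

\step2 We need bounds on sums along paths. For $X:\bbZ^d\to[0,\infty)$, let $G_n(X)$
be the maximum, over nearest neighbour paths from $0$ with at most $n$ steps,
of the sum of $X$ over the distinct sites visited. Write $\|\cdot\|_q$ for the
$L^q(\bbP)$ norm. The first lemma is standard (compare~\cite{CGGK,Mar}).

\begin{lem}\label{animal}
Let the $X(z)\in\{0,1\}$ be independent, with $\bbP[X(z)=1]\le p$. There is
$C=C(d)$ such that $\bbP[G_n(X)\ge k]\le e^{-k}$ for integers $k\ge Cnp^{1/d}$, and
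\[
\bbE G_n(X)\le Cnp^{1/d},\qquad \|G_n(X)\|_q\le C(np^{1/d}+q)\quad(q\ge1).
\]
\end{lem}

\pf We may assume $1\le k\le n+1$. The number of $k$-tuples in $\bbZ^d$ whose norms
sum to at most $n$ is at most $2^{dk}\binom{n+dk}{dk}\le(Cn/k)^{dk}$. Applying
this to the increments between $k$ distinct marked sites on a path gives
$\bbP[G_n(X)\ge k]\le(Cnp^{1/d}/k)^{dk}$. All three claims follow. \qed

\begin{lem}\label{rhosum}
For $n\ge3$ and $1\le q\le(\log n)^2$ we have $\|G_n(\rho^2)\|_q\le Cn$.
\end{lem}

\pf Let $I_s(z)$ indicate that $(z,s)$ is bad. Then
$\rho^2\le1+\sum_s(s+1)^2I_s$. Split $\bbZ^d$ into $Cs^d$ residue classes, on each
of which the $I_s(z)$ are independent. Lemma~\ref{animal} and~(\ref{bad}) give
\[
\|G_n(I_s)\|_q\le Cs^d\big(n\exp(-s^\beta/d)+q\big).
\]
So the terms with $s\le n^{1/(d+4)}$ contribute at most $Cn$. For larger $s$
we have $q\le Cs^{\beta/2}$, and
\[
\|G_n(I_s)\|_q\le(n+1)\big(Cn^d\exp(-s^\beta)\big)^{1/q}\le Cn^{d+1}\exp(-cs^{\beta/2}).
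\]
These terms contribute a bounded amount. \qed

\step3 We now use the moment assumption to truncate the configuration. Let $n$ be
large, and put
\[
r=(n/\log n)^\gamma,\qquad N=4Kn,\qquad\mbox{so that }\Delta(n)=r\log n .
\]
Let $\eta'=\min\{\eta,\lceil e^r\rceil\}$, and define $T',F',R'$ from $\eta'$. The
occupied sites and $\rho$ are unchanged, and (\ref{detour})--(\ref{leg}) hold
for the primed quantities. The truncation error is controlled by
\[
H_n=G_N(L\ind_{\{L>r\}}).
\]

\begin{lem}\label{heavy}
For a suitable $C$ we have $\bbE H_n\le C\Delta(n)$, and
$\bbP[H_n>C\Delta(n)]$ is summable over $n\in\{2,4,8,\ldots\}$.
\end{lem}

\pf Let $N_j=G_N(\ind_{\{L>2^jr\}})$, so that $H_n\le\sum_{j\ge0}2^{j+1}rN_j$. Since
$\alpha\ge d/\gamma$,
\[
N\,\bbP[L>2^jr]^{1/d}\le Cn(2^jr)^{-1/\gamma}=C2^{-j/\gamma}\log n .
\]
As $\gamma<1$, Lemma~\ref{animal} gives the first claim.

Because $\bbE L^{d/\gamma}<\infty$, the probability that $L(z)>n^\gamma$ for some
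$z\in B(0,N)$ is summable over powers of two. Outside this event, $N_j=0$ unless
$2^j<(\log n)^\gamma$. Fix $\theta\in(1,1/\gamma)$. For each of these
$O(\log\log n)$ values of $j$, Lemma~\ref{animal} gives
\[
\bbP[N_j\ge C2^{-j\theta}\log n]\le\exp\{-(\log n)^{1-\theta\gamma}\}.
\]
The total is again summable over powers of two. If none of these events occurs, then
$H_n\le Cr\log n$. \qed

Let $\cE_n$ be the event that, for all $z\in B(0,N)$,
\[
\rho(z)\le r,\qquad R'(z)\le C_1r,\qquad R(z)\le C_1\max\{L(z),r\}.
\]
By (\ref{bad}) and (\ref{Ftail}), we can choose $C_1\ge K$ so that
$\bbP[\cE_n^c]\le C\exp(-n^c)$. On $\cE_n$, (\ref{detour}) shows that
$T'(a,b)\le2Kn$ for all $a,b\in B(0,2n)$ with $a$ occupied. So the sites of any
geodesic from $a$ to $b$, for $T$ or $T'$, lie on a path from $0$ with at most
$N$ steps.

For $u,v\in B(0,n)$ define
\[
Z(u,v)=\min\Big\{N,\ \min_{a\in B(u,r)}T'(a,v)\Big\}.
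\]

\begin{lem}\label{compare}
On $\cE_n$, for all $u,v\in B(0,n)$,
\[
|T(u^*,v^*)-Z(u,v)|\le C(r+H_n).
\]
If $u$ is occupied, the same bound holds for $|T(u,v)-Z(u,v)|$.
\end{lem}

\pf Take $a,b\in B(0,2n)$ with $a$ occupied, and a $T$-geodesic between them.
Legs starting from sites with $L(x_i)\le r$ are also available to $T'$. By
(\ref{detour}) and (\ref{leg}), any other leg can be replaced by a $T'$-route of
duration at most $KR(x_i)\le KC_1L(x_i)$. Hence
$0\le T'(a,b)-T(a,b)\le CH_n$.

By (\ref{detour}) with $z=u$, every occupied $a\in B(u,r)$ satisfies
$Z(u,v)\le T'(a,v)\le Z(u,v)+Kr$. It remains to compare the endpoints $v$ and $v^*$.
We have $T'(u^*,v)\le T'(u^*,v^*)+Kr$. Conversely, let $y$ be the
next to last site of a $T'$-geodesic from $u^*$ to $v$, or $y=u^*$ if $u^*=v$.
Then $y$ is occupied and $|y-v|\le C_1r$. So (\ref{detour}) with $z=v$ gives
$T'(u^*,v^*)\le T'(u^*,v)+KC_1r$. \qed

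\step4 We turn to concentration. We use Theorems~3 and~4 of Boucheron, Bousquet,
Lugosi and Massart~\cite{BBLM}, applied to $-Z$. Let $Z$ be a function of finitely many
independent variables $W_w$, and let $Z_w$ be a function of all of them except $W_w$.
Suppose that $0\le Z_w-Z\le M$ for all $w$, where $M$ is a random variable, and put
$V=\sum_w(Z_w-Z)^2$. Then, with a universal constant $C$,
\begin{equation}\label{bblm}
\|Z-\bbE Z\|_q\le C\Big(\sqrt{q\|V\|_{q/2}}+q\|M\|_q\Big),\qquad q\ge2 .
\end{equation}
Define
\[
h(x)=\bbE T(0^*,x^*).
\]

\begin{lem}\label{conc}
There are a constant $C_2$ and events $\Omega_n$, with $\bbP[\Omega_n^c]$ summable over powers
of two, such that on $\Omega_n$
\[
|T(u,v)-h(v-u)|\le C_2\Delta(n)\quad\mbox{and}\quad R(u)\le C_2\Delta(n)
\]
for all $u,v\in B(0,n)$ with $u$ occupied.
\end{lem}

\pf Fix $u,v\in B(0,n)$. The variable $Z=Z(u,v)$ depends on finitely many $W_w$.
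Let $Z_w\ge Z$ be its value when $\eta(w)$ is set to zero. If $Z=N$, then all $Z_w$
equal $Z$. Otherwise choose a $T'$-geodesic $x_0,\ldots,x_m$ realizing $Z$, with
$x_0\in B(u,r)$. Then $Z_w=Z$ unless $w\in\{x_0,\ldots,x_{m-1}\}$. In particular, we always have
$Z_w-Z\le N$ and $V\le N^3$.

Now suppose that $\cE_n$ occurs. If $w=x_i$ with $0<i<m$, then (\ref{detour}) with $z=x_i$ and
(\ref{leg}) give
\[
Z_w-Z\le T^w(x_{i-1},x_{i+1})\le K\max\{R'(x_{i-1}),R'(x_i)\}.
\]
If $w=x_0$ and $m\ge1$, start instead from another occupied site $a\in B(u,r)$. This gives
$Z_w-Z\le T^w(a,x_1)\le Cr$. We may therefore take $M=Cr+N\ind_{\cE_n^c}$, and
\[
V\le C\big(r^2+G_N(\rho^2)+G_N(\min\{F,C_1r\}^2)\big)+N^3\ind_{\cE_n^c}.
\]

Take $q=(2d+2)\log n$. The terms containing $\ind_{\cE_n^c}$ have $L^q$ norms tending to zero.
By (\ref{Ftail}), $\bbP[F(z)>s]\le Cs^{-\alpha}$. Summing over the powers of two
$s\le C_1r$ and using Lemma~\ref{animal}, we get
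\[
\|G_N(\min\{F,C_1r\}^2)\|_q\le Cn+C\sum_s s^2\big(ns^{-\alpha/d}+q\big)\le Cr^2\log n .
\]
For the last inequality, note that $n\le r^2\log n$. The sum
$\sum_sns^{2-\alpha/d}$ is $O(n)$ if $\alpha>2d$, and it is
$O(nr^{2-1/\gamma})=O(r^2\log n)$ if $\alpha<2d$. Together with Lemma~\ref{rhosum} this gives
$\|V\|_{q/2}\le Cr^2\log n$. So (\ref{bblm}) yields $\|Z-\bbE Z\|_q\le C\Delta(n)$, and by
Markov's inequality
\begin{equation}\label{dev}
\bbP[|Z-\bbE Z|>eC\Delta(n)]\le n^{-2d-2}.
\end{equation}

By (\ref{detour}), $T(u^*,v^*)\le K(|u-v|+\rho(u)+\rho(v))$, which has $L^2$ norm at most $Cn$.
Lemmas~\ref{heavy} and~\ref{compare} and the Cauchy--Schwarz inequality now give
\[
|h(v-u)-\bbE Z|\le C(r+\bbE H_n)+Cn\,\bbP[\cE_n^c]^{1/2}\le C\Delta(n).
\]
Let $\Omega_n$ be the event that $\cE_n$ occurs, that $H_n\le C\Delta(n)$, and that the event
in (\ref{dev}) fails for every pair $u,v\in B(0,n)$. Its complement has summable probability.
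The first assertion follows from Lemma~\ref{compare}. The second follows
from $L(u)\le\max\{r,H_n\}$. \qed

\step5 Next we compare $h$ with $\mu$. The function $h$ is subadditive and $h(0)=0$. By
Lemma~\ref{conc}, the Borel--Cantelli lemma and (\ref{shape}), $h(kx)/k\to\mu(x)$ for every
$x\in\bbZ^d$. Hence $|x|\le\mu(x)\le h(x)$.

\begin{lem}\label{mean}
For all large $x\in\bbZ^d$ we have $0\le h(x)-\mu(x)\le C\Delta(|x|)$.
\end{lem}

\pf Let $U_s=\{x\in\bbZ^d:h(x)\le s\}$. We first show that, for a suitable $C_3$ and all large $s$,
\begin{equation}\label{mid}
U_{2s-C_3\Delta(s)}\subset U_s+U_s .
\end{equation}
Let $x$ belong to the left-hand side. Choose a power of two $n\in[3s,6s)$ and a realization in
$\Omega_n\cap\{\eta(0)\ge1\}$. This event has positive probability when $s$ is large.
Then $T(0,x)\le2s+C_2\Delta(n)\le n$, so a geodesic from $0$ to $x$ stays in $B(0,n)$.
Let $y$ be its last site with $T(0,y)\le s-C_2\Delta(n)$. Lemma~\ref{conc} gives $y\in U_s$,
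which suffices if $y=x$. Otherwise $y$ is occupied, and $T(0,y)\ge s-2C_2\Delta(n)$ by (\ref{leg}).
Since $T(y,x)=T(0,x)-T(0,y)$, Lemma~\ref{conc} gives
\[
h(x-y)\le h(x)-s+4C_2\Delta(n)\le s
\]
if $C_3$ is large enough. This proves (\ref{mid}).

Let $\varphi$ be a linear functional with $\max_\cA\varphi=1$, and put $f(s)=\max_{U_s}\varphi$.
Since $h(kx)/k\to\mu(x)$ and rational directions are dense, $\liminf_{s\to\infty}f(s)/s\ge1$.
Define $s_0=s$ and $s_{k+1}=2s_k-C_3\Delta(s_k)$. By (\ref{mid}), $f(s_k)\le2^kf(s)$. For large $s$
we have $s_k\uparrow\infty$ and
\[
2^{-k}s_k\ge s-C_3\sum_{j\ge0}2^{-j-1}\Delta(2^js)\ge s-C_4\Delta(s).
\]
Letting $k\to\infty$ gives $f(s)\ge s-C_4\Delta(s)$, uniformly in $\varphi$. By separation,
\begin{equation}\label{hull}
(s-C_4\Delta(s))\,\cA\subset\mbox{\rm conv}\,U_s .
\end{equation}

Now let $\mu(x)$ be large, and put $m=4(d+1)$ and $s=\mu(x)/m+C_4\Delta(\mu(x))$. Then
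$s\le2\mu(x)/m$, and $x/m\in\mbox{conv}\,U_s$ by (\ref{hull}). By Carath\'eodory's theorem,
$x=\sum_{i=0}^da_iy_i$ with $y_i\in U_s$, $a_i\ge0$ and $\sum a_i=m$. The lattice point
$z=x-\sum\lfloor a_i\rfloor y_i$ satisfies
\[
\mu(z)\le s\sum(a_i-\lfloor a_i\rfloor)\le\mu(x)/2 .
\]
By subadditivity, $h(x)\le s\sum\lfloor a_i\rfloor+h(z)\le ms+h(z)-\mu(z)$. Therefore
\[
h(x)-\mu(x)\le C\Delta(\mu(x))+h(z)-\mu(z).
\]
Iterate until the remainder lies in a fixed bounded set. Since $\mu$ is at least halved each time, the
errors sum to at most $C\Delta(|x|)$. \qed

\step6 Apply Lemma~\ref{conc} with $u=0$ and with $n$ the least power of two such that $n\ge|x|$. By the
Borel--Cantelli lemma and Lemma~\ref{mean}, $\bbP_1$-a.s.,
\[
|T(0,x)-\mu(x)|\le C\Delta(|x|)\quad\mbox{for all but finitely many }x .
\]
All the $T(0,x)$ are finite, and both $T(0,x)$ and $\mu(x)$ are at least $|x|$. So, for large $n$,
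$T(0,x)\le n$ implies $\mu(x)\le n+C\Delta(n)$, and $\mu(x)\le n-C\Delta(n)$ implies $T(0,x)\le n$.
Passing from $\xi_n$ to $\bar\xi_n$ only changes $C$. Theorem~\ref{rate} is proved. \qed

\noindent
{\it Proof of Theorem~\ref{diamond}.}
Let $e_1$ be the first coordinate vector. By symmetry and convexity, $\cA=\fD$ if and only if
$\mu(e_1)=1$. Since $2/(d+1)\le1$, the following holds. If
$\bbP[X>s]\le C\,\bbP[Y>cs]+Ce^{-cs}$ for all large $s$, then $J(Y)<\infty$ implies $J(X)<\infty$.
Also, $J(X)<\infty$ implies $\bbE X^d<\infty$.

\step1 The first ingredient is an upper bound for greedy paths.

\begin{lem}\label{greedy}
Let the $X(z)\ge0$ be i.i.d.\ with $J(X)\le1$. Then $\bbE G_n(X)\le Cn$ for all $n\ge1$, where $C=C(d)$.
\end{lem}

\pf Let $P_k=\bbP[X>2^k]$. We have $X\le1+\sum_k2^{k+1}\ind_{\{X>2^k\}}$, so we may assume $J(X)>0$. Put
\[
b_k=\sum_{i\ge0}2^{-|i-k|/2}(2^{id}P_i)^{2/(d+1)},\qquad
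\ell_k=\frac{2^k}{b_k},\qquad w_k=\frac{2^k}{\sqrt{b_k}}.
\]
Then $b_k\le1$, $\sum_kb_k\le C$, $w_k\ge1$, and
\begin{equation}\label{scales}
\ell_{k+1}\ge\sqrt2\,\ell_k,\qquad \ell_kw_k^{d-1}P_k\le1,\qquad 2^k\ell_k=w_k^2 .
\end{equation}

At the cost of a factor $4$ in the length, it suffices to take $n$ a power of two and to consider
$\pi:\{0,\ldots,n\}\to\bbZ^d$ with $\pi(0)=\pi(n)=0$ and steps of length at most one.
Interpolate $\pi$ linearly. For a dyadic interval $I\subset[0,n]$ with $|I|\ge2$, let $\Lambda_I$ be the
symmetric tent function of height one on $I$. Then $\pi=\sum_Ic_I\Lambda_I$ with $c_I\in\bbR^d$.
The derivatives $\Lambda_I'$ are orthogonal, so, with $\|\cdot\|$ the Euclidean norm,
\begin{equation}\label{energy}
\sum_I4\|c_I\|^2/|I|\le n .
\end{equation}

Fix $k$, and write $\ell=\ell_k$, $w=w_k$ and $\kappa_I=\kappa_{I,k}=\max\{|I|/\ell,\ell/|I|\}$.
Let $m_I\in\bbZ^d$ be obtained by rounding each coordinate of $\kappa_I^{1/4}c_I/w$ towards zero.
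Call $m=(m_I)$ the {\it code\/} of $\pi$. The numbers $\kappa_I^{-1/4}$ have a bounded sum over the dyadic
lengths, so two paths with the same code stay within distance $Cw$ of each other. Hence all the
paths with code $m$ together visit at most $Cnw^{d-1}$ sites. (If $w>n$, use that they lie in $B(0,n)$.)
Let $N_m$ count those of these sites at which $X>2^k$. By (\ref{scales}), $\bbE e^{N_m}\le e^{Cn/\ell}$.

Define
\[
\Phi(m)=\sum_{I:\,m_I\ne0}\log\big(\kappa_I^2\|m_I\|^{d+1}\big).
\]
There are $n2^{-i}$ intervals of length $2^i$, so $\sum_I\kappa_I^{-2}\le Cn/\ell$. Consequently
\[
\sum_me^{-\Phi(m)}\le\prod_I(1+C\kappa_I^{-2})\le e^{Cn/\ell}.
\]
Let $Y_k=\max_m(N_m-\Phi(m))$, the maximum being over all codes of paths. The zero code shows that $Y_k\ge0$.
By Jensen's inequality, $\bbE Y_k\le\log\bbE e^{Y_k}\le Cn/\ell$.

We next bound $\Phi$ at the code of $\pi$. If $|I|\le\ell$, the term of $I$ is at most
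\[
C\kappa_I^{1/4}\|m_I\|^2\le C\kappa_I^{3/4}\frac{\|c_I\|^2}{w^2}
=C\kappa_I^{-1/4}\frac{\ell}{w^2}\frac{\|c_I\|^2}{|I|}.
\]
If $|I|>\ell$, write $\|m_I\|\le\kappa_I^{5/4}\cdot\|c_I\|/(\kappa_Iw)$ and use $\log x\le x^2$.
The term of $I$ is then at most
\[
C\log\kappa_I+C\frac{\|c_I\|^2}{\kappa_I^2w^2}
=C\log\kappa_I+C\kappa_I^{-1}\frac{\ell}{w^2}\frac{\|c_I\|^2}{|I|}.
\]
Moreover $\sum_{|I|>\ell}\log\kappa_I\le Cn/\ell$. Using (\ref{scales}), we obtain for every $\pi$
\[
2^k\,\#\{z\in\pi:X(z)>2^k\}\le2^kY_k+Cb_kn+C\sum_I\kappa_{I,k}^{-1/4}\frac{\|c_I\|^2}{|I|}.
\]
Now sum over $k$. The $\ell_k$ grow geometrically, so $\sum_k\kappa_{I,k}^{-1/4}\le C$ for each $I$.
By (\ref{energy}), the sum of $X$ over $\pi$ is at most $Cn+2\sum_k2^kY_k$. Finally,
$\bbE\,2^kY_k\le Cb_kn$, and these bounds sum to at most $Cn$. \qed

Suppose that $X_j$ are i.i.d.\ fields with $X_j(0)\downarrow0$ a.s.\ and $J(X_1)<\infty$. For each
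constant $a>0$, dominated convergence gives $J(aX_j)\to0$. Applying the lemma to $aX_j$, we get
\begin{equation}\label{small}
\lim_{j\to\infty}\ \sup_{n\ge1}\ n^{-1}\bbE G_n(X_j)=0 .
\end{equation}

\step2 We show that $J(L)<\infty$ implies $\mu(e_1)>1$. Given an integer $r\ge1$, call the edge
$(y,y+e_1)$ {\it covered\/} if, for some $0\le i<r$, a frog from $y-ie_1$ makes its first $i+1$ steps in
direction $e_1$. Whatever $r$ is, an edge is uncovered with probability at least
\[
c_0=\prod_{i\ge1}\bbE\big(1-(2d)^{-i}\big)^{\eta(0)} .
\]
This is positive, because each factor is positive and
$\sum_i\bbE\min\{1,\eta(0)(2d)^{-i}\}\le C(1+\bbE L)<\infty$.
By (\ref{Ftail}), $J(F)<\infty$. So by (\ref{small}) and Markov's inequality we can fix $r$ such that, for all $n$,
\begin{equation}\label{half}
\bbP_1\big[G_{2n}(F\ind_{\{F>r\}})\le c_0n/8\big]\ge1/2 .
\end{equation}

Let $\delta\in(0,1)$, and consider a fixed nearest neighbour path from $0$ to $ne_1$ with at most $(1+\delta)n$
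steps. At most $\delta n$ of its steps differ from $e_1$. For $0\le j<n$, select the first edge on which the first
coordinate goes from $j$ to $j+1$. Within each residue class of $j$ modulo $r$, the selected edges are covered
independently. By Hoeffding's inequality, the probability that fewer than $c_0n/2$ selected edges are uncovered is
at most $re^{-c'n}$ for large $n$, where $c'=c'(c_0,r)>0$. The number of such paths is at most
$(2n+1)\sum_{i\le\delta n}\binom{2n}{i}(2d)^i$. Fix $\delta$ so small that this is at most $e^{c'n/2}$ for large $n$,
and that $(r+4)\delta<c_0/4$. With probability tending to one, every such path has at least $c_0n/2$ steps in
direction $e_1$ along uncovered edges.

Suppose that $\mu(e_1)=1$. Then $T(0,ne_1)\le(1+\delta)n$ with $\bbP_1$-probability tending to one, and the
frog trajectories along a geodesic form a path of the above kind. Its legs are of four types.
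\begin{itemize}
\item Legs of duration at most $r$ with all steps equal to $e_1$. These use only covered edges.
\item Other legs of duration at most $r$. Their total duration is at most $r\delta n$.
\item Longer legs in which at least a quarter of the steps differ from $e_1$. Their total duration is at most $4\delta n$.
\item The remaining legs. Each has displacement at least half its duration, so $r<t(x_i,x_{i+1})\le F(x_i)$.
On the event in (\ref{half}), their total duration is at most $c_0n/8$.
\end{itemize}
So with $\bbP_1$-probability at least $1/2-o(1)$, this path has fewer than $c_0n/2$ steps in direction $e_1$ along
uncovered edges. This is a contradiction.

\step3 For the converse we construct an almost straight route, most of which lies within reach of
heavily occupied sites.

\begin{lem}\label{build}
Let the $X(z)$ be i.i.d., finite and nonnegative, with $J(X)=\infty$. For $\eps\in(0,1)$ and all large $n$, there are
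sites $z_0=0,z_1,\ldots,z_m,z_{m+1}=ne_1$ with increasing first coordinates, and integers $s_1,\ldots,s_m$, all
determined by $X$, such that
\[
1/\eps\le s_i\le\min\{X(z_i),\,(z_{i+1}-z_i)\cdot e_1\}\qquad(1\le i\le m),
\]
\[
\sum_{i=0}^m|z_{i+1}-z_i|\le(1+\eps)n,\qquad \bbE\sum_{i=1}^ms_i\ge(1-\eps)n .
\]
\end{lem}

\pf Let $q_k=\bbP[2^k<X\le2^{k+1}]$ and $a_k=\min\{1,(2^{kd}q_k)^{2/(d+1)}\}$. Since
$\bbP[X>2^k]^{2/(d+1)}\le\sum_{i\ge k}q_i^{2/(d+1)}$, we have $\sum a_k=\infty$. Let $\lambda\le1/4$ be a
positive number to be chosen later. For the $k$ with $a_k>0$ and $2^k\ge1/\eps$, put
\[
b_k=\lambda^2a_k,\qquad \ell_k=2^k/b_k,\qquad w_k=2^k/\sqrt{a_k}.
\]
Then $\ell_k\ge16\cdot2^k$, $w_k\ge1$, $\ell_kw_k^{d-1}q_k\ge1$ and $(w_k/\ell_k)^2=\lambda^2b_k$.

Group these $k$ according to the interval $[2^i,2^{i+1})$ containing $\ell_k$. Each group is finite, and the sum of
$b_k=2^k/\ell_k$ over it is at most four times the term with the largest $k$. Keep only that index in each group,
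and then keep only a suitable residue class of $i$ modulo $4$. The sum of the $b_k$ still diverges.
So there is a finite set of indices whose $\ell_k$ differ pairwise by factors of at least $8$, and for which
\[
\Theta\le\sum b_k\le\Theta+1,\qquad\mbox{where }\Theta=10\log(1/\eps).
\]
Let $n$ exceed all these $\ell_k$.

We process the indices in decreasing order of $\ell_k$. We maintain a piecewise affine function
$f:[0,n]\to\bbR^{d-1}$ and a family of {\it free\/} intervals with disjoint interiors, on each of which $f$ is affine.
Initially $f=0$ and $[0,n]$ is free. At the start of stage $k$, all free intervals will have length at least $\ell_k$.
Cut them into blocks with lengths in $[\ell_k,2\ell_k)$.

In a block $[a,b]$, the {\it candidates\/} are the sites $z=(j,y)\in\bbZ\times\bbZ^{d-1}$ with $j$ in the middle third of
the block and $\|y-f(j)\|_\infty\le w_k$. There are at least $\ell_kw_k^{d-1}/4$ of them. Examine them in a fixed order,
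asking only whether $2^k<X(z)\le2^{k+1}$, and stop at the first positive answer. If there is none, the block stays free.
Otherwise select that site $z=(j,y)$ and give it the value $s=2^k$. Redefine $f$ on the block by affine interpolation
between $f(a)$, $f(j)=y$ and $f(b)$. Replace the block by the free intervals $[a,j]$ and $[j+2^k,b]$. Both have length at
least $\ell_k/4$, as the next stage requires.

No candidate has been selected before. So all earlier answers about it were negative, and they concerned other
values of $k$. Given all previous answers, the candidates therefore succeed independently, each with probability at
least $q_k$. A block thus yields a site with conditional probability at least $1-e^{-1/4}>1/5$, and stage $k$ multiplies the
expected free length by at most $1-b_k/10$. The final free length equals $n-\sum s_i$, and its mean is at most
$ne^{-\Theta/10}=\eps n$.

A modification adds to $f$ a function that vanishes at both ends of a block on which $f'$ was constant. By orthogonality,
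it increases $\int\|f'\|^2$ by at most $Cw_k^2/\ell_k$. There are at most $n/\ell_k$ blocks at stage $k$, so in the end
$\int_0^n\|f'\|^2\le Cn\lambda^2(\Theta+1)$. The graph of $f$ joins $0$ to $ne_1$ through all the selected sites. By the
Cauchy--Schwarz inequality, its $\ell^1$ length is at most $n+Cn\lambda\sqrt{\Theta+1}$. This is at most $(1+\eps)n$ if
$\lambda$ is small. List the selected sites in order of their first coordinates to finish the proof. \qed

\step4 We show that $J(L)=\infty$ implies $\mu(e_1)=1$. Let $\sigma(z)=\lfloor L(z)/(2\log4d)\rfloor$. Call $z$ {\it fast\/} if
$\sigma(z)\ge1$ and $t(z,y)=|y-z|$ for all $y\in B(z,2\sigma(z))$. If $\sigma(z)=s\ge1$, then $z$ holds at least $(4d)^{2s}$ frogs.
Each of them follows a given path of at most $2s$ steps with probability at least $(2d)^{-2s}$. So, given $\eta$, the site
fails to be fast with probability at most $Cs^d\exp(-4^s)$. The variables
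\begin{equation}\label{Xfast}
X(z)=\sigma(z)\ind_{\{z\ {\rm is\ fast}\}}
\end{equation}
are therefore i.i.d., and $\bbP[X(z)>s]\ge\frac12\bbP[\sigma(z)>s]$ for large $s$. In particular $J(X)=\infty$.

Apply Lemma~\ref{build}, and put $s_0=0$ and $y_i=z_i+s_ie_1$ for $0\le i\le m$. Suppose that $\eta(0)\ge1$, so that
$y_0^*=0$. Let $i\ge1$. If $\rho(y_i)\le s_i$, then $y_i^*\in B(z_i,2s_i)$ and $t(z_i,y_i^*)\le s_i+\rho(y_i)$. Otherwise
$T(z_i,y_i^*)\le K\rho(y_i)$ by (\ref{detour}). For all $i\ge0$, (\ref{detour}) also gives
\[
T(y_i^*,z_{i+1})\le K\big(\rho(y_i)+|z_{i+1}-z_i|-s_i\big).
\]
Adding these bounds, and using $\sum s_i\le n$, we get $T(0,ne_1)\le n+Q$, where
\begin{equation}\label{Q}
Q=2K\sum_{i=0}^m\rho(y_i)+K\Big((1+\eps)n-\sum_{i=1}^ms_i\Big).
\end{equation}
The $y_i$ are distinct and lie on a path from $0$ with at most $2n$ steps. Also $m\le\eps n$. Hence
$\sum\rho(y_i)\le\sqrt{(\eps n+1)G_{2n}(\rho^2)}$. By Lemma~\ref{rhosum}, $\bbE Q\le C\sqrt\eps\,n$ for large $n$, with $C$
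independent of $\eps$. Fatou's lemma and (\ref{shape}) give $\mu(e_1)\le1+C\sqrt\eps/p_1$. Let $\eps\to0$.
Theorem~\ref{diamond} is proved. \qed

\noindent
{\it Proof of Theorem~\ref{lower}.}
By Theorem~\ref{diamond}, $\mu(e_1)=1+3\delta$ for some $\delta>0$. Consider the cone
\[
\Gamma=\{z\in\bbZ^d\setminus\{0\}:\mu(z/|z|-e_1)\le\delta\}.
\]
For $z\in\Gamma$, choose a linear functional $\varphi\le\mu$ with $\varphi(z)=\mu(z)$. Then
$\varphi(e_1)\ge\mu(z/|z|)-\delta\ge1+\delta$. Hence
\[
\mu(z+ke_1)\ge\mu(z)+(1+\delta)k\qquad\mbox{for all }k\ge0 .
\]

Let $X$ be as in (\ref{Xfast}). Then $\bbE X(0)^\alpha=\infty$. Since $\Gamma\cap B(0,s)$ has at least $cs^d$ points for
large $s$, for each integer $a\ge1$ we have
\[
\sum_{z\in\Gamma}\bbP[X(z)\ge a|z|^{d/\alpha}]=\infty .
\]
These events are independent, so a.s.\ infinitely many of them occur. For such a $z$, put $k=\lceil a|z|^{d/\alpha}\rceil$.
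Then $k\le X(z)$, so $T(0,z+ke_1)\le T(0,z)+k$. It follows that
\[
\big(T(0,z)-\mu(z)\big)-\big(T(0,z+ke_1)-\mu(z+ke_1)\big)\ge\delta k .
\]
One of the two differences has absolute value at least $\delta k/2$. Since $k=o(|z|)$, the upper limit in the theorem is at least
$\delta a/2$, and $a$ is arbitrary. Finally, the inclusions of Theorem~\ref{rate} with $n^{d/\alpha}$ in place of $\Delta(n)$,
applied at times $T(0,x)$ and $T(0,x)-1$, would make this upper limit finite. \qed

\section{Remarks about continuous time}
Now let each frog jump at rate one. It follows the same sequence of sites as before, and makes its $n$-th jump a time
$\tau^z_{n,k}$ after waking, the holding times being independent exponentials. Define $T^c$ by (\ref{defT}) with these
hitting times.

As explained in \cite[Section~3]{AMPR} and in~\cite{BK}, the extra input needed for a shape theorem in this setting is that
the spread be at most linear. This was noted in~\cite{AMPR} for bounded $\eta$, and it can fail for heavy
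tails~\cite{BDK}. Bezborodov and Krueger~\cite{BK} proved linear spread when $\sum_m\bbP[L\ge m]^{1/d}<\infty$. They proved
superlinear spread under two conditions, each of which forces $\bbE L=\infty$. The next theorem closes the gap.

\begin{thm}
Let $d\ge1$. If $J(L)<\infty$, there is $c>0$ such that, $\bbP_1$-a.s., $T^c(0,x)\ge c|x|$ for all but finitely many $x$.
If $J(L)=\infty$, then $\liminf_nT^c(0,ne_1)/n=0$, $\bbP_1$-a.s.
\end{thm}

\pf Suppose first that $J(L)<\infty$. For $v\ge e^2$, let $X_v(z)$ be the largest $n$ such that $\tau^z_{n,k}\le n/v$ for some
$k\le\eta(z)$, with $X_v(z)=0$ if $z$ is empty. Since $\bbP[\tau^z_{n,k}\le n/v]\le(e/v)^n$, we have
$\bbP[X_v(z)>s]\le\bbP[L>s/2]+Ce^{-s/2}$. Thus $J(X_v)<\infty$, and $X_v(z)\downarrow0$ a.s.\ as $v\to\infty$.
By (\ref{small}), we can fix $v$ such that $\bbE G_n(X_v)\le n/200$ for all $n$.

We turn this into an almost sure bound. Call $i\in\{1,\ldots,N\}$ {\it rich\/} if, for some $1\le n_i\le N$, a path from $ie_1$
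with at most $n_i$ steps collects $X_v$-weight more than $n_i/4$. By the Vitali covering lemma, we can choose disjoint intervals
$[i-n_i,i+n_i]$, with $i$ rich, whose triples cover all rich indices. The chosen $n_i$ satisfy
$7\sum n_i\ge\#\{\mbox{rich }i\}$ and $2\sum n_i\le3N$, and the corresponding paths are disjoint. Walk along the axis, making a
round trip along each of these paths. This shows that $G_{4N}(X_v)\ge\#\{\mbox{rich }i\}/28$. Taking expectations and letting
$N\to\infty$, we get
\[
\bbP\Big[\sup_{n\ge1}G_n(X_v)/n>1/4\Big]\le112/200<1 .
\]
By Kolmogorov's zero--one law, $\limsup_nG_n(X_v)/n\le1/4$ a.s.

Consider any route from $0$ to $x$ with distinct sites, consisting of $n\ge|x|$ jumps in total. A leg from $x_i$ with $j$ jumps
either has $j\le X_v(x_i)$ or lasts longer than $j/v$. For large $|x|$, legs of the first kind account for at most
$G_n(X_v)\le n/2$ jumps. Hence $T^c(0,x)\ge|x|/(2v)$.

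Now suppose that $J(L)=\infty$, and fix $\eps\in(0,1)$. Let $\sigma(z)=\lfloor c_\eps L(z)\rfloor$. Call $z$ fast if $\sigma(z)\ge1$ and
each $y\in B(z,2\sigma(z))$ is reached within time $\eps|y-z|$ by some frog of $z$ other than the first. A frog follows a given
path of $j$ steps, with all holding times at most $\eps$, with probability $((1-e^{-\eps})/2d)^j$. So if $c_\eps$ is small enough, the
field (\ref{Xfast}) again has $J(X)=\infty$.

Use the route from Step~4 of the proof of Theorem~\ref{diamond}. The direct legs from $z_i$ to $y_i^*$, used when $\rho(y_i)\le s_i$,
now last at most $2\eps n$ in total. All other legs come from (\ref{detour}). They use only first frogs, and contain at most $Q$ jumps,
with $Q$ as in (\ref{Q}). The route is chosen independently of the holding times of the first frogs. Therefore, for large $n$,
\[
\bbE\big[T^c(0,ne_1)\ind_{\{\eta(0)\ge1\}}\big]\le2\eps n+\bbE Q\le C\sqrt\eps\,n,
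\]
with $C$ independent of $\eps$. Fatou's lemma completes the proof. \qed

\end{document}
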